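\documentclass[12pt]{article}
\usepackage{a4}
\usepackage{amsthm, amsmath, amsfonts}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Sf}{\mathbb{S}}
\newcommand{\eg}{\operatorname{eg}}

\title{Edge-maximal graphs on Dyck's surface and beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is Euler impure on a surface if it is edge-maximal there but is neither complete nor a triangulation. We prove the conjecture of Davies and Pfender that Dyck's surface $\NN_3$ has exactly two such graphs.

In the other direction, we construct infinitely many on $\NN_g$ for every $g\ge5$. With known results, this decides for every surface except $\NN_4$ whether all large edge-maximal graphs are triangulations.

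We also construct Euler impure graphs with clique number 4, Euler impure graphs with arbitrarily long faces, and bipartite analogues, settling three further problems of Davies and Pfender.
\end{abstract}

\section{Introduction}

Graphs are finite and simple unless we say otherwise. We write $\Sf_h$ for the sphere with $h$ handles and $\NN_g$ for the sphere with $g$ crosscaps. A graph is \emph{edge-maximal} on a surface if it embeds there and ceases to do so when any new edge is added. On a surface of Euler genus $g$, a graph with $n$ vertices and $3(n+g-2)-m$ edges is \emph{$m$ edges short} of a triangulation.

Arguments about planar graphs often begin by adding edges until the graph is a triangulation. On other surfaces this process can get stuck. Following Davies and Pfender \cite{DP}, an edge-maximal graph is \emph{Euler impure} if it is neither complete nor a triangulation. They proved that the projective plane has no such graph, that the Klein bottle has only Franklin's $K_7-e$ \cite{Franklin}, and that the torus has only the graph $K_8-E(C_5)$ of Harary, Kainen, Schwenk and White \cite{HKSW}. They also found infinitely many on $\Sf_h$ for each $h\ge2$.

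They asked what happens on the remaining non-orientable surfaces, and conjectured that two graphs found by Ringel \cite{Ringel} are the only examples on Dyck's surface. We prove this.

\begin{theorem}\label{dyck}
The Euler impure graphs on $\NN_3$ are precisely $K_8-E(2K_2)$ and $K_8-E(K_{1,2})$.
\end{theorem}

Two more crosscaps already give infinitely many.

\begin{theorem}\label{nonor}
Let $g\ge5$ and $1\le m\le g/5$. Then $\NN_g$ has infinitely many Euler impure graphs that have clique number 4 and are $m$ edges short of a triangulation.
\end{theorem}

Combined with \cite{DP}, these theorems determine when the reduction to triangulations is available, with one surface left undecided.

\begin{corollary}
Let $\Sigma\ne\NN_4$ be a surface. If $\Sigma$ has Euler genus at most 3, then every graph on at least nine vertices that embeds in $\Sigma$ is a spanning subgraph of a triangulation of $\Sigma$. Otherwise there are arbitrarily large graphs on $\Sigma$ for which this fails.
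\end{corollary}

Kainen \cite{Kainen} asked how many edges short of a triangulation an edge-maximal graph can be. The upper bound $84g$ of McDiarmid and Wood \cite{MW} was lowered to $3g-1$ by Davies and Thomassen \cite{DT}. Theorem~\ref{nonor} gives the linear lower bound on non-orientable surfaces requested in \cite[Problem 1]{DP}. It also answers \cite[Problem 4]{DP}, which asks for an example with clique number 4.

A key step towards Theorem~\ref{dyck} is that faces on $\NN_3$ have length at most 4. Davies and Pfender asked whether an Euler impure graph can ever have a longer face, and noted that no bipartite analogue of an Euler impure graph was known \cite[Problems 5 and 7]{DP}. We settle both matters.

\begin{theorem}\label{faces}
Let $k\ge4$. For all sufficiently large $h$, infinitely many Euler impure graphs on $\Sf_h$ have an embedding with a face bounded by a $k$-cycle.
\end{theorem}

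\begin{theorem}\label{bip}
For all sufficiently large $h$, infinitely many graphs are edge-maximal among the bipartite graphs embeddable in $\Sf_h$, yet are neither complete bipartite nor quadrangulations of $\Sf_h$.
\end{theorem}

The idea of repeatedly moving an edge into a non-triangular face comes from \cite{DP}, and similar exchanges are used by Sun \cite{Sun}. We add a second move, which cuts the surface along two parallel edges and glues it back with a twist. Our constructions fix part of an embedding by attaching triangulated pieces, in the spirit of the cylindrical joins of \cite{DP}.

Theorem~\ref{dyck} is proved in Section 2, and Theorems~\ref{nonor}, \ref{faces} and \ref{bip} in Section 3. Section 4 lists what remains open. We refer to \cite{MT} for background.

\section{Edge-maximal graphs on Dyck's surface}

Let $\eg(H)$ denote the Euler genus of a graph $H$. Note that $H$ embeds in $\NN_3$ if and only if $\eg(H)\le3$. A \emph{corner} at $v$ is a path $xvy$ whose edges are consecutive in the rotation at $v$. An edge $xy$ can always be drawn alongside it. We first recall the usual way of adding a crosscap.

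\begin{lemma}\label{cap}
Let $H$ be embedded in a surface of Euler genus $g$, let $xz$ be an edge, and let $F$ be a face incident with $z$. Then joining $x$ to all other vertices of $F$ gives a graph of Euler genus at most $g+1$.
\end{lemma}

\begin{proof}
We may assume that $x$ is not on $F$. Take the edges at $z$ between a corner of $F$ and a corner containing $zx$, and pass them through a new crosscap, reversing their order. This merges $F$ with a face containing $x$.
\end{proof}

\emph{From now on $G$ is an Euler impure graph on $\NN_3$ with at least nine vertices.} We will derive a contradiction.

Being connected and non-complete, $G$ has an induced path of length two. So Lemma~\ref{cap} and maximality give $\eg(G)=3$. Embeddings of $G$ will always be in $\NN_3$. They are 2-cell, and any two vertices on a common face are adjacent. A graph on at least four vertices with such an embedding is 3-connected \cite{MW}.

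An edge that joins two vertices of a face $F$, but does not lie on $F$, can be \emph{moved} into $F$. Hence:
\begin{equation}\label{move}
\parbox{0.85\textwidth}{If an edge can be moved, then the vertices of the faces on its two sides are pairwise adjacent.}
\end{equation}

Our plan is to exclude long faces first. We then follow a 4-face around the surface until we can cut down to the projective plane, where planarity determines the whole graph.

\begin{lemma}\label{del}
Every edge $pq$ of $G$ satisfies $\eg(G-pq)=3$. In particular, every edge lies on two distinct faces in every embedding of $G$.
\end{lemma}

\begin{proof}
Suppose that $G-pq$ is embedded with Euler genus at most 2. Then $p$ and $q$ share no face. They do have a common neighbour, since the ends of every corner of $G$ are adjacent. If $z$ is any common neighbour, then Lemma~\ref{cap} lets us join $q$ to all vertices of a face containing the edge $zp$. One of these is $p$, so by maximality they are all adjacent to $q$ in $G$. Going around $p$, and then around $q$, we find that $p$ and $q$ have the same neighbourhood $Z$ in $G-pq$. Moreover, all other vertices of a face at $p$ or $q$ lie in $Z$.

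Let $L_p$ and $L_q$ be the cyclic orders of $Z$ around $p$ and $q$. We claim that vertices at distance at most two in $L_p$ are adjacent. For consecutive vertices, draw the edge between them and restore $pq$ by Lemma~\ref{cap}. If $z_1,z_2,z_3$ are consecutive, delete $pz_2$ and draw $z_1z_3$. Take a corner $zqz_2$. Lemma~\ref{cap}, applied to the edge $pz$, restores both $pq$ and $pz_2$. This proves the claim, and the same holds for $L_q$.

By Euler's formula, $Z\cup\{p,q\}$ spans at most $3(|Z|+2)$ edges of $G-pq$, so $Z$ spans at most $|Z|+6$. If $|Z|\ge5$, then the claim provides $2|Z|$ edges. Hence $|Z|\le6$, and when $|Z|=6$ there are no further edges in $Z$. In all cases, each vertex of $Z$ has at most four neighbours in $Z$, and adjacent vertices of $Z$ have distance at most two in both cyclic orders.

As $G$ has at least nine vertices, some $a\in Z$ has a neighbour outside $Z\cup\{p,q\}$. In the rotation at $a$, the edges next to $ap$ and $aq$ lead to $Z$, and at most four edges lead to $Z$ in total. So, up to exchanging $p$ and $q$, there are consecutive edges $ap,ab,ay$ with $b\in Z$ and $y\notin Z\cup\{p,q\}$. Delete $ab$ and draw the new edge $py$.

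If $aqb$ is a corner, redraw $ab$ alongside it and restore $pq$ by Lemma~\ref{cap}. Otherwise $a,c,b$ are consecutive in $L_q$ for some $c$. Delete $qc$ and redraw $ab$ alongside $aqb$. At least one corner $zpc$ with $z\in Z$ survived the insertion of $py$. Lemma~\ref{cap}, applied to the edge $qz$, restores $qp$ and $qc$. In both cases $\eg(G+py)\le3$, a contradiction.

Finally, deleting an edge that has the same face on both sides would lower the Euler genus.
\end{proof}

\begin{lemma}\label{split}
Let $pqz$ be a triangle of $G$. No embedding of $G-pq$ in $\NN_3$ has a facial walk $zW'zW''$ with $p$ in $W'$ and $q$ in $W''$.
\end{lemma}

\begin{proof}
Suppose otherwise. Join the two occurrences of $z$ through the face to form a closed curve. Cut along it, and contract each resulting boundary circle to a point. If the curve is one-sided, this embeds $G-pq$ with Euler genus 2, contrary to Lemma~\ref{del}. So it is two-sided. It is non-separating because $G-pq-z$ is connected.

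We therefore obtain a connected graph $P$ in the projective plane, which is $G-pq$ with $z$ split into $z'$ and $z''$. Here $z'$ shares a face with $p$, and $z''$ with $q$. After redrawing $zp$ and $zq$ we may assume that $z'p$ and $z''q$ are edges. By Lemma~\ref{del}, $z'$ and $z''$ share no face and $P$ is non-planar, so its embedding is 2-cell.

Let $F'$ be a face at $z'p$ and $F''$ a face at $z''q$. Identify $z'$ and $z''$ along a handle joining these faces, attached so that $pzq$ becomes a corner, and draw $pq$ alongside this corner. Thus:
\begin{equation}\label{handle}
\parbox{0.85\textwidth}{$G$ has an embedding with the same faces as $P$, except that $F'$ and $F''$ are replaced by $pzq$ and a face containing all their vertices.}
\end{equation}

Suppose that $z'$ has degree at most 2. Every face at $z'$ then contains all neighbours of $z'$. As $P$ is connected, one of these faces contains a vertex $a$ that is neither $z'$ nor a neighbour of $z'$. By \eqref{handle}, $a$ is adjacent to $z''$. Delete $z'$ and use Lemma~\ref{cap} to join $z''$ to the neighbours of $z'$. This gives $\eg(G-pq)\le2$, a contradiction. So $z'$, and likewise $z''$, has degree at least 3.

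Let $x_1z'p$, $x_2z'p$, $y_1z''q$ and $y_2z''q$ be corners. By \eqref{handle}, $P$ contains the edges $px_i$ and $qy_j$. It also contains the graph $J$ of all edges between $\{x_1,x_2,p,z''\}$ and $\{y_1,y_2,q,z'\}$ other than $pq$ and $z'z''$. As $J$ is bipartite with 8 vertices and 14 edges, it quadrangulates the projective plane. No two of its faces share a path of length two, since it has minimum degree 3. So, numbering $y_1,y_2$ suitably, the faces at $z'p$ are $z'x_1y_1p$ and $z'x_2y_2p$, and the third faces at $z'$ and $p$ are
\[Q'=z'x_1qx_2\qquad\text{and}\qquad Q''=z''y_1py_2.\]
A face $z''y_1x_1q$ would close up the rotation at $x_1$ without $y_2$. So the faces at $z''q$ are $z''y_1x_2q$ and $z''y_2x_1q$, and the last face is $Q=x_1y_1x_2y_2$.

The edges $px_i$ and $qy_j$ must be diagonals of the faces of $J$ at $z'p$ and $z''q$. By \eqref{handle}, all vertices on the face of $P$ at the corner $x_iz'p$ are adjacent to $q$ in $G$, so this face is a triangle. The same holds for $y_jz''q$. Applying \eqref{handle} to these triangles gives a face $zx_ipqy_j$. Hence \eqref{move} applies to all the edges $x_iy_j$, $x_iq$ and $y_jp$.

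The sides of $Q$ border the triangles $px_1y_1$, $px_2y_2$, $qx_2y_1$ and $qx_1y_2$. By \eqref{move} these four triangles are faces of $P$. Since $p$ and $q$ have no neighbour inside $Q$, no face along a side of $Q$ has a vertex inside $Q$. Thus there is no vertex inside $Q$. Similarly, the face in $Q'$ along $x_1q$ has no vertex inside $Q'$, since $y_2$ has no neighbour there. So either $Q'$ is a face, or it contains the edge $x_1x_2$ and $x_1qx_2$ is a face. The analogous statement holds for $Q''$ and $y_1y_2$.

We have accounted for only seven vertices of $G$. By symmetry we may assume that $Q'$ contains $x_1x_2$ and that there is a vertex inside $z'x_1x_2$. If $y_1y_2$ is drawn in $Q$, then $Q''$ is a face and we move $y_1y_2$ into it. Now $Q$ is a face, so $x_1x_2$ can be moved. By \eqref{move}, $q$ has a neighbour inside $z'x_1x_2$, which is impossible.
\end{proof}

\begin{proposition}\label{four}
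In every embedding of $G$, every face is bounded by a cycle of length 3 or 4.
\end{proposition}

\begin{proof}
Suppose that a facial walk has the form $zW'zW''$. Let $p$ and $q$ be the first vertices of $W'$ and $W''$. They are distinct by Lemma~\ref{del}, and so adjacent. Deleting $pq$ contradicts Lemma~\ref{split}. Thus all faces are cycles.

Suppose that some face has length at least 5. By moving an edge into it if necessary, we obtain a face $F$ of length exactly 5. Its vertices induce a copy $K$ of $K_5$. Call the five edges of $K$ not on $F$ \emph{chords}. It suffices to find a second face that contains an edge $pq$ of $F$ and a third vertex of $F$, for then deleting $pq$ contradicts Lemma~\ref{split}.

The Euler characteristics of the regions of $\NN_3\setminus K$ sum to 4, so there are at least three regions besides $F$. Hence some chord has different regions on its two sides. By \eqref{move}, one of the faces at this chord has all its vertices in $K$. We are done unless this face is the 5-cycle of chords.

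In that case the boundaries of the remaining regions alternate between chords and edges of $F$, and have total length 10. So one region is bounded by a 4-cycle. Apply \eqref{move} to a chord on this 4-cycle. Every vertex on the face next to the chord in this region is adjacent to all other vertices of $K$, and so is not inside the region. The region is therefore a face, as required.
\end{proof}

A \emph{doubling} of an edge $uw$ is an embedding in $\NN_3$ of $G$ together with a second copy of $uw$, in which each copy lies on two triangular faces. The third vertices of these faces are the \emph{apexes}, and the closed curve formed by the two copies is the \emph{digon}.

Drawing a diagonal in a 4-face of $G$ always gives a doubling, since otherwise moving the original edge would create a face of length at least 5. As $G$ is not a triangulation, doublings exist. Conversely, deleting either copy leaves a 4-face, so the two apexes of a copy are distinct and adjacent. The two copies have no common apex, since it would have degree 2.

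To \emph{flip} a copy is to replace it by a second copy of the edge joining its apexes. This gives another doubling. A \emph{flip sequence} $e_0,e_1,e_2,\dots$ lists the doubled edges obtained by flipping one copy of $e_0$, and thereafter always flipping the older copy. Thus the apexes of the older copy of $e_i$ are the ends of $e_{i+1}$, and they are distinct from the ends of $e_{i-1}$.

\begin{lemma}\label{twosided}
Some doubling has a two-sided digon.
\end{lemma}

\begin{proof}
Let $\gamma_i$ be the digon of $e_i$ in a flip sequence. The curves $\gamma_i$ and $\gamma_{i+1}$ cross exactly once. The curves $\gamma_i$ and $\gamma_{i+2}$ are disjoint: in the doubling of $e_{i+1}$, each consists of an edge and an arc across one of the two copies, and they have no common vertex. If $\gamma_1,\dots,\gamma_4$ were all one-sided, their intersection matrix modulo 2 would be
\[\begin{pmatrix}1&1&0&\varepsilon\\1&1&1&0\\0&1&1&1\\ \varepsilon&0&1&1\end{pmatrix}.\]
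This is non-singular for both values of $\varepsilon$, but $H_1(\NN_3;\mathbb Z_2)$ has dimension 3.
\end{proof}

In a doubling of $uw$, the two copies divide the rotation at $u$ into two intervals. Each interval runs from an apex of one copy to an apex of the other, and we say that these apexes are \emph{paired at $u$}. The digon is two-sided exactly when the pairings at $u$ and $w$ agree.

Suppose that they agree, with pairs $\{a,b\}$ and $\{c,d\}$. The digon is non-separating, since the apexes of one copy are adjacent. Cut along it and close up each of the two boundaries to a single edge. We obtain a graph $P$ in the projective plane, in which $u$ is split into $u',u''$ and $w$ into $w',w''$, with faces
\[au'w',\quad bu'w',\quad cu''w'',\quad du''w''.\]
Let $D'$ be the union of the first two faces and $D''$ the union of the last two.

There are two ways to glue back, identifying $u'$ with $u''$ and $w'$ with $w''$. One puts $a$ opposite $c$, and the other puts $a$ opposite $d$. Both give a closed surface of Euler characteristic $-1$, and hence a doubling in $\NN_3$. Consequently
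\[C=acbd\]
is a cycle of $G$, and for each edge $f$ of $C$ there is a flip sequence $uw,f,\dots$. In particular, each edge of $C$ lies on two triangles of $P$, whose apexes are adjacent and are not copies of $u$ or $w$.

We will repeatedly use two simple facts. A vertex inside a region has no neighbour outside the closure of that region. Also, a triangular face cannot use an edge that is already drawn elsewhere.

\begin{lemma}\label{contr}
The cycle $C$ is not contractible in the projective plane.
\end{lemma}

\begin{proof}
Suppose that it is. Then $C$ separates, so each of its edges has an apex on $C$. Covering all four edges in this way requires the faces $abc,abd$ or the faces $acd,bcd$. By symmetry assume the former. These two faces form one side of $C$. The other side is a M\"obius band, which $D'$ and $D''$ cut into two discs. Exchanging $u$ and $w$ if necessary, these discs are bounded by
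\[a\,c\,s''\,d\,b\,u'\qquad\text{and}\qquad b\,c\,t''\,d\,a\,w',\qquad\text{where }\{s'',t''\}=\{u'',w''\}.\]

The apex of $ac$ in the first disc is neither $b$ nor $d$, since $ab$ and $ad$ are drawn elsewhere. So it is inside the disc, and it is adjacent to the other apex $b$. Likewise the apex of $bd$ is inside the disc and adjacent to $a$. By planarity these are the same vertex $x$. Thus $acx$ and $bdx$ are faces. In the second disc we similarly find faces $bcy$ and $ady$.

Consider the sequence $uw,ac,bx$. One apex of $bx$ is $d$. The other lies in the quadrilateral $axbu'$, is adjacent to $d$, and is not $a$. So it is $u'$, and the sequence continues with $du$. In the same way, the sequences through $bd$, $bc$ and $ad$ continue with $cu$, $dw$ and $cw$. We obtain the faces $bxu'$, $axu'$, $ayw'$ and $byw'$.

There remain the quadrilaterals $cxds''$ and $cydt''$. Let $Q_u$ be the one containing $u''$, and $Q_w$ the other. When $du$ or $cu$ is reached in the sequences above, one of its apexes is $w$. So its apex in $Q_u$ is not inside $Q_u$. Hence either $Q_u$ contains the edge $cd$ and $cdu''$ is a face, or $Q_u$ consists of two faces separated by a diagonal at $u''$. The second alternative requires $Q_u=cydu''$, because $x$ is already adjacent to $u'$. The corresponding statements hold for $Q_w$.

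Only one quadrilateral can contain $cd$. By symmetry we may assume that $Q_w$ consists of the faces $cxw''$ and $dxw''$. We have accounted for eight vertices, so $Q_u$ contains $cd$ and there is a vertex inside $cdy$. Now follow the sequence
\[uw,\ bc,\ ay,\ dw,\ ux,\ ab,\ dy.\]
The second flip creates the face $aby$ and the third creates $dwy$. So at the end one apex of $dy$ is $w$, while the other is inside $cdy$. They are not adjacent, a contradiction.
\end{proof}

\begin{lemma}\label{noncontr}
If $C$ is not contractible, then there is another doubling with a two-sided digon whose corresponding cycle is contractible.
\end{lemma}

\begin{proof}
Cutting along $C$ gives a disc with boundary $a_1c_1b_1d_1a_2c_2b_2d_2$. By symmetry we may assume that $D'$ joins $a_1$ to $b_1$, and $D''$ joins $d_1$ to $c_2$. The remaining regions are
\[R_1=a_1c_1b_1s',\qquad R_2=d_1a_2c_2s'',\qquad R_3=a_1t'b_1d_1t''c_2b_2d_2,\]
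where $\{s',t'\}=\{u',w'\}$ and $\{s'',t''\}=\{u'',w''\}$.

One apex of $ac$ is $b$ or is inside $R_1$, and the other is $d$ or is inside $R_2$. As they are adjacent, they are $b$ and $d$. So $abc$ and $acd$ are faces, with $ab$ drawn in $R_1$ and $cd$ in $R_2$.

It follows that the apex of $b_2c_2$ is inside $R_3$ and adjacent to $a$, and that the apex of $d_2a_1$ is inside $R_3$ and adjacent to $c$. By planarity they are the same vertex $r$. The apex $y$ of $b_1d_1$ is not $a$, $c$ or $r$, so it is another vertex inside $R_3$. The other apex of $bd$ lies in the triangle $b_2d_2r$ and is adjacent to $y$, so it is $r$. Thus we have faces
\[abc,\quad acd,\quad bcr,\quad adr,\quad bdr,\quad bdy.\]
There remain the triangles $abs'$ and $cds''$, and the pentagons $S'=at'byr$ and $S''=ct''dyr$. The configuration is symmetric under exchanging $a,b$ with $c,d$ and single with double primes.

In the sequence $uw,bc,ar$, one apex of $ar$ is $d$. So its apex in $S'$ is $t'$ or $y$. Symmetrically, the apex of $cr$ in $S''$ is $t''$ or $y$.

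Suppose first that one of these apexes is $y$, say that $cry$ is a face. Name $u$ and $w$ so that $t'=u'$. In the sequence $uw,ad,cr,by$, one apex of $by$ is $d$. The other is on the boundary of $S'$ and is neither $a$ nor $r$, so it is $u'$. The sequence therefore continues with $du$. The first three flips have created, among others, the faces $adu$, $cdr$ and $bcy$.

The older copy of $du$ has apex $a$, so its second apex is adjacent to $a$. If $t''=u''$, then this second apex lies in the quadrilateral $cu''dy$ and must be $c$ or $y$. This is impossible, as $cd$ and $uy$ are drawn elsewhere. So $s''=u''$ and the second apex is $c$. The newer copy has apexes $b$ and $y$. Now $b$ is paired with $c$ at $d$, through the faces $bdr$ and $cdr$. It is also paired with $c$ at $u$, through the faces $buw$ and $cuw$. So the digon is two-sided, with pairs $\{b,c\}$ and $\{a,y\}$. Its cycle bounds the union of the faces $abc$ and $bcy$.

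Suppose instead that $art'$ and $crt''$ are faces. As $G$ is simple, we may name $u$ and $w$ so that $t'=u'$ and $t''=w''$. In the sequence $uw,bc,ar,du$, one apex of $du$ is $w$. The other lies in the triangle $cdu''$, and so is $c$. The sequence continues with $cw$. The first flip created $bcu$ and $bcw$, and the third created $dru$. So the older copy of $cw$ has apexes $b,r$ and the newer has apexes $d,u$. Now $b$ is paired with $u$ at $c$, through the face $bcu$. It is also paired with $u$ at $w$, through the triangle $abw'$ and the face $auw$. So the digon is two-sided, with pairs $\{b,u\}$ and $\{d,r\}$. Its cycle bounds the union of the faces $bdr$ and $dru$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dyck}]
Lemma~\ref{contr} applies to every doubling with a two-sided digon, so it contradicts Lemmas~\ref{twosided} and~\ref{noncontr}. Hence an Euler impure graph on $\NN_3$ has at most eight vertices. It has exactly eight, since $K_7$ embeds in $\NN_3$. Ringel \cite{Ringel} proved that $K_8-E(2K_2)$ and $K_8-E(K_{1,2})$ are Euler impure on $\NN_3$. Every graph on eight vertices contains or is contained in one of them, so there are no others.
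\end{proof}

\section{Edge-maximal graphs on high genus surfaces}

All three constructions start from a graph in which we prescribe some faces, and fill the rest of the surface with a rigid piece. We begin with this common machinery.

A \emph{frame} is a triangle-free graph $H$ of minimum degree at least 4 whose edges are partitioned into cycles, called \emph{cells}. Each vertex is given a cyclic ordering of its edges in which the two edges of each cell are consecutive. The other consecutive pairs are called \emph{gaps}. Following the gaps partitions $E(H)$ into closed trails, called \emph{holes}.

Let $R$ be a compact surface, possibly disconnected, with one boundary component for each hole. Gluing $R$ to the holes and a disc to each cell gives a closed surface $\Sigma$, which we always arrange to be connected.

\begin{lemma}\label{fill}
For each $k$, there are arbitrarily large triangulations of $R$ for which the resulting graph $H^+$ is simple, contains $H$ as an induced subgraph, and has the following properties.
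\begin{enumerate}
\item[(i)] Every triangle of $H^+$ is a face in $R$.
\item[(ii)] For every connected subgraph of $H^+-V(H)$ with at most $3k$ vertices, its neighbours in $H$ are among the ends of a single edge of $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Triangulate a slightly smaller copy of $R$ by repeated barycentric subdivision, so that all triangles are faces and the boundary cycles are long and induced. Add $3k$ antiprism rings along each boundary cycle. Divide each outermost cycle into paths of length greater than $3k$, one for each gap of the corresponding hole, with consecutive paths sharing an end. Join the vertex at each gap to its whole path.

Property (i) holds because $H$ is triangle-free. A subgraph as in (ii) cannot cross all the rings, so it meets at most two of the paths, and these are consecutive.
\end{proof}

We need a way of simplifying decompositions into closed trails. Let a multigraph be decomposed into closed trails. Let $M$ be a subgraph with even degrees that meets the remaining edges only in two vertices $a,b$, or in fewer. Cut the trails wherever they pass through $a$ or $b$. The edges of $M$ then fall into closed trails and an even number of $a$--$b$ trails. Pair up the latter, and call each of these closed trails or pairs a \emph{piece}.

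Remove the pieces one at a time, joining the loose ends. Each removal lowers the number of trails by at most one. It lowers the number only if the piece is an entire trail, or is a pair lying on two different trails, which are then merged.

\begin{lemma}\label{rigid}
Let $H$ have $N$ cells, all of length 4 except possibly one of length $k\ge4$. Suppose that $H$ has no decomposition into more than $N$ closed trails, and that every decomposition into $N$ closed trails consists of induced cycles. Then every embedding of $H^+$ in $\Sigma$ is 2-cell and has all the triangles of $R$ as faces. Its other faces decompose $H$ into $N$ cycles, and
\begin{equation}\label{link}
\parbox{0.85\textwidth}{at each vertex, the corners of these cycles and the gaps together link the edges of $H$ into a single cycle.}
\end{equation}
\end{lemma}

\begin{proof}
Let $R$ have $t$ triangles. By Euler's formula, an embedding of $H^+$ in $\Sigma$ has at least $t+N$ facial walks, with equality only if it is 2-cell. Suppose that $j$ triangles of $R$ are not faces, and call them \emph{bad}. At least $N+j$ facial walks are not triangles of $R$, and by (i) each has length at least 4. They decompose into closed trails the multigraph consisting of $H$ and a separate copy of the edges of each bad triangle. Counting edges gives $4(N+j)\le4N+k-4+3j$, so $j\le k-4$.

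Group the bad triangles into clusters, putting two in the same cluster whenever they share a vertex outside $H$. By (ii), a cluster meets $H$ only in the ends of some edge $ab$. Remove the clusters in turn as described above. Every piece has at least three edges, since facial walks do not backtrack and only one triangle of $R$ contains $ab$. So there are at most $j$ pieces altogether.

At most $N$ trails remain at the end. Hence we started with exactly $N+j$, every piece has exactly three edges, and every removal lowers the number of trails. All trails initially have length at least 4, and merging preserves this. So every piece is a pair, consisting of an edge $ab$ of $H$ and a path of length two.

If $j>0$, then the trail formed in the last merger consists of two $a$--$b$ trails, each of length at least two. It is not an induced cycle of $H$, a contradiction. So $j=0$. Finally, \eqref{link} holds because each gap is spanned by a fan of triangles of $R$.
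\end{proof}

We now construct the non-orientable examples.

\begin{proof}[Proof of Theorem \ref{nonor}]
Let $H_0$ have the 13 vertices $u,w,r,r',r''$ and $x_0,x_1$ for $x\in\{p,q,s,t\}$. Put $r^p=r^q=r'$ and $r^s=r^t=r''$. The eight cells are
\[u\,x_0\,w\,x_1\qquad\text{and}\qquad r\,x_0\,r^x\,x_1\qquad(x\in\{p,q,s,t\}).\]
The cyclic orderings are as follows, with brackets marking the cells.
\[\begin{array}{ll}
u:\ (p_1p_0)(s_0s_1)(t_1t_0)(q_0q_1)\qquad& r':\ (p_1p_0)(q_0q_1)\\
w:\ (p_0p_1)(t_1t_0)(s_0s_1)(q_1q_0)& r'':\ (s_1s_0)(t_0t_1)\\
r:\ (p_1p_0)(s_0s_1)(q_1q_0)(t_0t_1)& x_0:\ (uw)(r^xr)\qquad x_1:\ (uw)(rr^x)
\end{array}\]
The holes are
\[\begin{array}{llll}
up_1r'q_1,& wp_0r'q_0,& us_1r''t_1,& ws_0r''t_0,\\
up_0rs_0,& uq_0rt_0,& wp_1rt_1,& wq_1rs_1.
\end{array}\]
Filling them with discs gives Euler characteristic $13-32+16=-3$, and so the surface $\NN_5$.

Let $H$ consist of $m$ copies of $H_0$. Let one component of $R$ be a sphere with $g-5m$ crosscaps and $m$ boundary circles, glued to one hole of each copy. Let the other components be discs. Then $\Sigma=\NN_g$. As $H$ is bipartite, Lemma~\ref{rigid} applies with $k=4$.

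In each copy, call the seven pairs $uw$, $rr'$, $rr''$ and $x_0x_1$ \emph{labels}. These are exactly the diagonals of the cells. Let $G$ be $H^+$ with all labels added as edges. We can draw $uw$, $p_0p_1$ and $t_0t_1$ in the cells $us_0ws_1$, $up_0wp_1$ and $ut_0wt_1$. We can draw $rr'$ and $q_0q_1$ in the two cells at $r'$, and $rr''$ and $s_0s_1$ in the two cells at $r''$. So $G$ embeds in $\NN_g$ and is $m$ edges short. It has clique number 4, since $H^+$ contains no $K_4$ and the labels form a forest on each side of $H$.

Suppose that $G+e$ embeds in $\NN_g$ for some non-edge $e$. By Lemma~\ref{rigid}, $e$ is a diagonal of one of eight 4-cycles that decompose a copy of $H_0$. Each of these 4-cycles bounds a disc and so carries at most one diagonal. As there are seven labels, each carries exactly one.

There are three ways to pair the four edges at $x_0$, and \eqref{link} excludes the pairing given by the gaps. So its corners are those of the cells, or they are $ux_0r^x$ and $wx_0r$. Likewise the corners at $x_1$ are those of the cells, or they are $ux_1r$ and $wx_1r^x$. The 4-cycle carrying $x_0x_1$ gives corners at $x_0$ and $x_1$ with the same ends. Hence both vertices have the corners of the cells.

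Every one of the eight 4-cycles therefore has a diagonal $hh'\in\{uw,rr',rr''\}$. If it is not a cell, then its other diagonal is not a label, so it carries $hh'$ or $e$. For given $hh'$ there cannot be exactly one such non-cell. Also, the 4-cycle carrying $e$ is not a cell. So there are exactly two non-cells, and they carry $hh'$ and $e$. They arise from two cells $hx_0h'x_1$ and $hy_0h'y_1$ by pairing $x_0,x_1$ with $y_0,y_1$.

If $hh'=uw$ and $\{x,y\}=\{p,q\}$, then the three labels $p_0p_1,q_0q_1,rr'$ have only two cells available, which is impossible. The same applies to $\{s,t\}$.

In each of the six remaining cases, the table lists the brackets of $x$ and $y$ in the same direction at one of $h,h'$, and in opposite directions at the other. Where the directions agree, pairing unequal subscripts violates \eqref{link}. Where they differ, pairing equal subscripts violates \eqref{link}. So both pairings are impossible, and $G$ is edge-maximal. Enlarging the triangulation of $R$ gives infinitely many such graphs.
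\end{proof}

When $k=4$, property (ii) is not needed in Lemma~\ref{rigid}. So placing a single vertex in each hole of $H_0$ gives an explicit example on $\NN_5$, with 21 vertices and 71 edges.

For orientable surfaces we direct each cell. At each vertex $v$ we choose a cyclic permutation $\sigma_v$ of the cells at $v$, and let the gaps join the outgoing edge of each cell $A$ to the incoming edge of $\sigma_v(A)$. We take $R$ connected and orientable, glued so that $\Sigma$ is orientable. Adding handles to $R$ gives every sufficiently large genus.

Consider any embedding in $\Sigma$ in which all faces of $R$ remain faces. These are coherently oriented, so the other faces are directed trails of $H$. Define $\pi_v(A)$ to be the cell whose outgoing edge at $v$ follows the incoming edge of $A$ on these trails. Then \eqref{link} says that $\sigma_v\pi_v$ is a cyclic permutation. In particular $\pi_v$ is even.

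\begin{proof}[Proof of Theorem \ref{faces}]
Take a directed cell $A=v_1v_2\dots v_k$. For each diagonal $d=v_iv_j$ of $A$, take a 5-cycle with one pendant edge. Replace each of its vertices $x$ by a pair $\{x_0,x_1\}$, using $\{v_i,v_j\}$ for the leaf and new vertices otherwise. Replace each edge $xy$ by a cell $x_0y_0x_1y_1$. Call the resulting graph $H_d$, and call its cell containing $v_i$ and $v_j$ the \emph{stem} of $d$. Let $H$ be the union of $A$ and all the $H_d$. It is triangle-free.

For each pair of new vertices choose $\sigma_{x_0}=\sigma_{x_1}$. At $v_i$, let $A_1,\dots,A_{k-3}$ be the stems of $v_iv_{i-2},v_iv_{i-3},\dots,v_iv_{i+2}$, and put $A_0=A$. Let $\sigma_{v_i}(A_\ell)=A_{\ell-1}$, with subscripts modulo $k-2$.

Consider a decomposition of $H$ into closed trails, and remove the graphs $H_d$ in turn. Each piece has at least four edges, and only $A$ remains at the end. So the number of trails is at most the number $N$ of cells. If equality holds, then each piece is either an entire 4-cycle, or a stem whose removal merges two trails.

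Reversing the removals shows that a decomposition into $N$ trails consists of 4-cycles in the graphs $H_d$, and the parts of a dissection of $A$ by non-crossing diagonals. Here each diagonal of the dissection is replaced on each side by one half of its stem. All these cycles are induced, so Lemma~\ref{rigid} applies.

We claim that in every embedding of $H^+$ in $\Sigma$, the $N$ cycles are the cells. Suppose that the dissection uses a diagonal at $v_i$, and let $A_\ell$ be the first of the stems at $v_i$ that is used. Then $\pi_{v_i}(A_0)=A_\ell$, and $\pi_{v_i}$ fixes $A_1,\dots,A_{\ell-1}$. So $\{A_0,\dots,A_{\ell-1}\}$ is an orbit of $\sigma_{v_i}\pi_{v_i}$, contrary to \eqref{link}. Thus $A$ is a face.

A 4-cycle in $H_d$ that changes cells at $x_0$ changes back at $x_1$, and vice versa. Hence $\pi_{x_1}=\pi_{x_0}^{-1}$. Write $\pi=\pi_{x_0}$ and $\sigma=\sigma_{x_0}$. Then $\pi$ is an even permutation of at most three cells, and both $\sigma\pi$ and $\sigma\pi^{-1}$ are cyclic. This forces $\pi$ to be the identity, proving the claim.

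Let $G$ be $H^+$ with all pairs $x_0x_1$ added as edges, including the diagonals of $A$. In a cycle with a pendant edge, the vertices can be assigned bijectively to incident edges. So these new edges can be drawn one in each cell other than $A$, leaving $A$ as a face. In every embedding of $H^+$ in $\Sigma$, the vertices of each face form a clique of $G$. Hence $G$ is edge-maximal. It is non-complete and $k-3$ edges short, and it can be made arbitrarily large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bip}]
There are 3-uniform hypergraphs with no cycle of length at most 6 and with arbitrarily large chromatic number \cite{EH}, and hence with more edges than vertices. Take a minimal set of hyperedges of such a hypergraph that covers fewer vertices than its size. It has $N$ hyperedges on $N-1$ vertices, and minimum degree at least 2. By Hall's theorem, the vertices can be assigned to distinct hyperedges containing them.

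Replace each vertex $x$ by a pair $x_0,x_1$, and each hyperedge $\{x,y,z\}$ by a directed cell $x_0y_1z_0x_1y_0z_1$. With any choice of the $\sigma_v$, this gives a bipartite frame $H$. By the absence of short cycles in the hypergraph, a cycle of length at most 6 in $H$ that is not a cell must change cells at both $x_0$ and $x_1$ for some $x$. It then consists of two $x_0$--$x_1$ paths of length 3, from two different cells. In particular $H$ has girth 6.

Now quadrangulate $R$, so that the resulting graph $H^+$ is bipartite and each of its 4-cycles is a face in $R$. To do this, attach a cylindrical grid to each hole. Close up with the vertex--face incidence graph of a fine triangulation, from which far-apart vertices of suitable degrees have been deleted.

All facial walks of $H^+$ other than faces of $R$ have length at least 6. So by Euler's formula, every embedding of $H^+$ in $\Sigma$ is 2-cell and retains all faces of $R$, and its other faces are $N$ hexagons of $H$.

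Let $G$ be $H^+$ with all the edges $x_0x_1$ added, each drawn in its assigned cell. Then $G$ is bipartite, is not complete bipartite, and is one edge short of a quadrangulation. Suppose that $G+e$ is bipartite and embeds in $\Sigma$. The long diagonals of a hexagon cross pairwise, so each of the $N$ hexagons carries exactly one edge of $G+e$ outside $H^+$.

The hexagon carrying $e$ is not a cell, so it changes cells at some $x_0$. As $\pi_{x_0}$ is even, at least three hexagons change cells at $x_0$. Each of them can carry only $x_0x_1$ or $e$, a contradiction. Enlarging $R$ again gives infinitely many graphs.
\end{proof}

\section{Further work}

We close with the problems that our methods leave open.

\begin{enumerate}
\item Does $\NN_4$ have infinitely many Euler impure graphs, or indeed any? This is the only surface for which finiteness remains undecided. The proof of Lemma~\ref{twosided} breaks down there, since four independent one-sided digons become possible.

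\item What is the best constant in Kainen's problem? On $\NN_g$, the largest number of edges by which an Euler impure graph falls short is at least $\lfloor g/5\rfloor$, and we have no reason to think that this is sharp.

\item Two other problems from \cite{DP} are not settled here: characterizing the Euler impure graphs on $\Sf_2$, and finding a graph that is Euler impure on two surfaces.
\end{enumerate}

\end{document}
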